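\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\bct}{\ensuremath{\operatorname{BC}(T)}}
\newcommand{\Z}{\ensuremath{\mathcal{Z}}}
\newcommand{\none}{\ensuremath{\mathtt{None}}}
\newcommand{\tr}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\tlearn}{\ensuremath{T\text{-}\mathtt{Learn}}}
\newcommand{\st}[2]{\ensuremath{#1\ \|\ #2}}
\newcommand{\subp}[2]{\ensuremath{\langle #1,#2\rangle}}
\DeclareMathOperator{\obj}{\mathsf{obj}}
\DeclareMathOperator{\lb}{\mathsf{lb}}
\DeclareMathOperator{\opt}{\mathsf{opt}}

\begin{document}

\title{ILP Modulo Theories: A Short Proof of Soundness and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Manolios and Papavasileiou
  that the transition system \bct{} solves Integer Linear Programming
  (ILP) Modulo $T$, soundly and completely, for every decidable
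  stably-infinite theory $T$. Soundness follows from one invariant.
  For completeness, one application of the pigeonhole principle
  replaces both a terminating branch-and-cut algorithm and a method
  for recognizing unbounded programs. The only result used without
  proof is the L\"owenheim--Skolem theorem. The argument also bounds
  the size of optimal solutions modulo $T$.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the foundations of ILP Modulo
Theories (IMT), the problem of minimizing a linear function subject to
integer linear constraints and atoms of a background theory $T$.
Manolios and Papavasileiou~\cite{imt} formalized IMT solvers as a
transition system, Branch and Cut Modulo $T$, or \bct{}. Their main
result is that \bct{} is sound, and that it is complete when $T$ is
decidable and stably-infinite (Theorems~1--3 of~\cite{imt}; we use the
numbering of the arXiv version).

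Their soundness proof runs through six lemmas. Their completeness proof
is a sketch resting on three outside results: the Nelson--Oppen
theorem~\cite{no79,th96}, the existence of a complete branch-and-cut
algorithm whose steps \bct{} can simulate, and the recognition of
unbounded integer programs~\cite{bgh87}.

We keep their idea of splitting on the relative order of the variables,
and prove the whole result from three short lemmas. The first says that
a transition never adds a candidate solution and never changes the
optimum. The second lays a model of $T$ over a model of arithmetic,
which is all we need of Nelson--Oppen. The third shows, by the
pigeonhole principle, that a large integer solution is the midpoint of
two others, one of them smaller. Feasibility, optimality and
unboundedness then become finite searches. No linear relaxations,
cutting planes or convergence arguments are involved.

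Section~\ref{sec:bct} recalls \bct{} and contains the entire proof.
Section~\ref{sec:bounds} derives a bound on optimal solutions as a
by-product. Section~\ref{sec:related} traces the ideas we use to their
sources, and Section~\ref{sec:conclusions} concludes.

\section{\bct{}}
\label{sec:bct}

We first restate the problem and the transition system of~\cite{imt},
and then prove the system correct.

\subsection{Formal Preliminaries}

A \emph{constraint} has the form $a\cdot x\bowtie b$, where $x$ is a
vector of variables, $a$ and $b$ are integral, and $\bowtie$ is one of
$<,\leq,=,\geq,>$. Its \emph{weight} is $\|a\|_1+|b|$. Sets of
constraints are finite and are read as conjunctions. An
\emph{assignment} $A$ maps the variables to integers, and is also read
as the set of equations $v=A(v)$. A \emph{solution} of a set of
constraints is an assignment that satisfies it.

Let \Z{} be the set of first-order sentences true in the integers, over
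the signature consisting of the numerals, $+$, $-$ and $\leq$. Let $T$
be a theory over a disjoint signature $\Sigma$. We write $\models_{\Z}$
and $\models_{\Z\cup T}$ for first-order entailment modulo these
theories. An \emph{interface atom} is either a $\Sigma$-atom $\phi$, or
an annotated $\Sigma$-atom $\phi^v$, which stands for
$\phi\Leftrightarrow v>0$.

\begin{definition}[Instance, $T$-Model]
  An instance of ILP Modulo $T$ consists of a set $C$ of constraints, a
  finite set $I$ of interface atoms, and a linear objective $O$ with
  integer coefficients. An assignment $A$ is a $T$-model of a formula
  $F$ if $A\wedge F$ is $(\Z\cup T)$-satisfiable. The task is to
  minimize $O$ over the $T$-models of $C\wedge I$.
\end{definition}

An assignment fixes the truth value of every constraint. Hence the
$T$-models of $C\wedge I$ are the solutions of $C$ that are $T$-models
of $I$.

\begin{remark}
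  This is the sense in which $T$-models are used
  in~\cite[Example~2]{imt}. The definition printed there asks for
  $A\models_{\Z\cup T}F$, which cannot be meant literally. For the
  empty theory and $I=\{p(x)\}$, no assignment entails $I$, so this
  satisfiable instance could never be solved.
\end{remark}

\subsection{Transition System}

A \emph{subproblem} is a pair \subp{C}{D} of sets of constraints, where
$D$ contains only \emph{difference constraints}, $u\leq b$ or
$u-v\leq b$. A \emph{state} \st{P}{A} consists of a set $P$ of
subproblems and an \emph{incumbent} $A$. The incumbent is \none{}, an
assignment, or an assignment marked with $-\infty$. In these three
cases $\obj(A)$ is $+\infty$, the value of $O$ at $A$, and $-\infty$,
respectively. The system has as a parameter a function $\lb$ such that
$\lb(\subp{C}{D})\leq\obj(B)$ for all solutions $B$ of $C\wedge D$. By
a $T$-model of \subp{C}{D} we mean one of $C\wedge D\wedge I$.

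A transition from \st{P}{A} selects $p=\subp{C}{D}\in P$ and applies
one of nine rules.

\begin{description}
\item[\tr{Branch}] Replace $p$ by $\subp{C_1}{D},\dots,\subp{C_k}{D}$,
  if $k>1$, the $C_i$ are distinct, and
  $D\models_{\Z}(C\Leftrightarrow\bigvee_i C_i)$.
\item[\tr{Learn}] Add a new constraint $c$ to $C$, if
  $C\wedge D\models_{\Z}c$.
\item[\tlearn] Add a new constraint $c$ to $C$, if
  $C\wedge D\wedge I\models_{\Z\cup T}c$.
\item[\tr{Propagate}] Add a new difference constraint $d$ to $D$, if
  $C\wedge D\models_{\Z}d$.
\item[\tr{Forget}] Delete $c$ from $C$, if
  $(C\setminus\{c\})\wedge D\models_{\Z}c$.
\item[\tr{Drop}] Delete $p$, if $C\wedge D$ has no solution.
\item[\tr{Prune}] Delete $p$, if $A\neq\none$ and $\lb(p)\geq\obj(A)$.
\item[\tr{Retire}] Delete $p$ and make $A'$ the incumbent, if $A'$
  minimizes $O$ among the $T$-models of $p$ and $\obj(A')<\obj(A)$.
\item[\tr{Unbounded}] Move to \st{\emptyset}{A'^{\,-\infty}}, if $O$ is
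  unbounded below on the $T$-models of $p$, and $A'$ is one of them
  with $\obj(A')\leq\obj(A)$.
\end{description}

The \emph{starting state} of the instance $C,I,O$ is
\st{\{\subp{C}{\emptyset}\}}{\none}. A state is \emph{final} if it has
no subproblems.

\subsection{Soundness and Completeness}

Fix an instance $C,I,O$. Nothing is assumed about $T$ until
Theorem~\ref{thm:complete}.

The \emph{candidates} of a state \st{P}{A} are the $T$-models of its
subproblems, together with the assignment $A$ (without its mark) if
$A\neq\none$. The \emph{value} of the state is the infimum of $\obj(A)$
and the objective values of the candidates.

\begin{lemma}
  \label{lem:invariant}
  A transition adds no candidates and preserves the value.
\end{lemma}
\begin{proof}
  The first six rules change neither the incumbent nor the set of
  candidates. This is what their side conditions say. (For \tlearn{}, a
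  $T$-model of $p$ extends to a first-order model of $\Z\cup T$ and
  $C\wedge D\wedge I$, and so satisfies $c$.)

  After each of the other three rules, the incumbent is an old
  candidate. \tr{Prune} and \tr{Retire} discard only candidates that
  are no better than this incumbent. For \tr{Unbounded}, the value is
  $-\infty$ before and after. \qed
\end{proof}

\begin{definition}[Ordering]
  Let $V$ be the set of variables of $I$, annotations included. An
  ordering is a chain $u_0\bowtie_1u_1\bowtie_2\cdots\bowtie_r u_r$
  that lists each element of $V\cup\{0\}$ once, where each $\bowtie_i$
  is $<$ or $=$. We identify it with the set of constraints
  $u_{i-1}-u_i\bowtie_i0$.
\end{definition}

There are finitely many orderings, and any values of the variables in
any model of \Z{} satisfy at least one. An ordering $\sigma$ decides
$u=v$ and $v>0$ for all $u,v\in V$. Let $L_\sigma$ be the set of the
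following $\Sigma$-literals:
\begin{itemize}
\item $u=v$ or $u\neq v$, as $\sigma$ dictates, for all $u,v\in V$;
\item the unannotated atoms of $I$;
\item for each $\phi^v\in I$, the literal $\phi$ if $\sigma$ makes $v$
  positive, and $\neg\phi$ otherwise.
\end{itemize}
By construction,
\begin{equation}
  \label{eq:order}
  \sigma\models_{\Z}(I\Leftrightarrow L_\sigma).
\end{equation}

\begin{lemma}
  \label{lem:theory}
  A solution $B$ of an ordering $\sigma$ is a $T$-model of $I$ if and
  only if $T\cup L_\sigma$ has an infinite model.
\end{lemma}
\begin{proof}
  A model of $\Z\cup T\cup B\cup I$ is infinite, and it satisfies
  $L_\sigma$ by~(\ref{eq:order}).

  For the converse, recall the L\"owenheim--Skolem theorem: a set of
  formulas with an infinite model has models of all sufficiently large
  infinite cardinalities. So there are models $M$ of $\Z\cup B$ and
  $M'$ of $T\cup L_\sigma$ of the same infinite cardinality. They
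  satisfy the same equalities between variables of $V$. As $V$ is
  finite, the map $v^{M'}\mapsto v^{M}$ ($v\in V$) extends to a
  bijection from $M'$ to $M$. Use it to copy the interpretation of
  $\Sigma$ onto $M$, which is possible because the signatures are
  disjoint. The result satisfies $\Z$, $B$, $T$ and $L_\sigma$, and
  hence $I$ by~(\ref{eq:order}). \qed
\end{proof}

\begin{theorem}[Soundness]
  \label{thm:sound}
  Suppose that \st{\emptyset}{A} is reachable from the starting state.
  \begin{enumerate}
  \item[(a)] If $A\neq\none$, then $A$ is a $T$-model of $C\wedge I$.
    If $A$ is unmarked, it is optimal. If $A$ is marked, $O$ is
    unbounded below on the $T$-models of $C\wedge I$.
  \item[(b)] If $A=\none$, then $C\wedge I$ is
    $(\Z\cup T)$-unsatisfiable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The candidates of the starting state are the $T$-models of
  $C\wedge I$, and the value of the final state is $\obj(A)$. By
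  Lemma~\ref{lem:invariant}, $\obj(A)$ is the infimum of $O$ over these
  $T$-models, and $A$ is one of them unless $A=\none$. This proves~(a),
  and shows that there is no $T$-model in case~(b).

  Suppose that $C\wedge I$ nevertheless holds in some model of
  $\Z\cup T$, possibly a nonstandard one. That model is infinite and
  satisfies some ordering $\sigma$, hence also $L_\sigma$. The
  existential closure of $C\wedge\sigma$ is then consistent with \Z{},
  so it is true in the integers. By Lemma~\ref{lem:theory}, a solution
  of $C\wedge\sigma$ is a $T$-model of $C\wedge I$, a contradiction.
  \qed
\end{proof}

We turn to completeness. From now on, an assignment is a vector in
$\mathbb{Z}^n$, indexed by the $n$ variables of the instance; any other
variable is set to $0$.

\begin{lemma}
  \label{lem:small}
  Let $K$ be a set of constraints, and let $W$ be a positive integer
  that exceeds all their weights. If $O$ has a minimum over the
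  solutions of $K$, then it is attained at a solution $x$ with
  $\|x\|_\infty\leq W^{n+1}$.
\end{lemma}
\begin{proof}
  Make the strict inequalities non-strict by changing their right-hand
  sides by $1$. All weights are now at most $W$. Choose a minimizer $x$
  for which $N=\|x\|_\infty$ is least, and suppose that $N>W^{n+1}$.

  Cut $[0,1)^n$ into $W^n$ half-open cubes of side $1/W$. Two of the
  points $jx/N$, $j=0,\dots,W^n$, have their fractional parts in the
  same cube. Subtracting them yields an integer $1\leq q\leq W^n$ and a
  vector $g\in\mathbb{Z}^n$ such that
  \[
    g=\theta x+e,\qquad \theta=q/N<1/W,\qquad \|e\|_\infty<1/W.
  \]
  For a constraint $a\cdot x\bowtie b$ of $K$, put $s=a\cdot x-b$. Then
  \[
    |a\cdot g|=|\theta s+(\theta b+a\cdot e)|<|s|+1,
  \]
  so $|a\cdot g|\leq|s|$ by integrality. Thus $a\cdot(x\pm g)-b$ lies
  between $0$ and $2s$, inclusive, and both $x+g$ and $x-g$ are
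  solutions of $K$. Their midpoint minimizes $O$, so both are
  minimizers. But
  \[
    \|x-g\|_\infty=\|(1-\theta)x-e\|_\infty<N-q+1\leq N,
  \]
  contrary to the choice of $x$. \qed
\end{proof}

Let $\opt(K)\in\mathbb{Z}\cup\{\pm\infty\}$ be the infimum of $O$ over
the solutions of $K$.

\begin{corollary}
  \label{cor:opt}
  $\opt(K)$ is computable.
\end{corollary}
\begin{proof}
  Lemma~\ref{lem:small} with objective $0$ shows that a finite search
  decides whether a set of constraints has a solution. If $K$ has none,
  $\opt(K)=+\infty$. Otherwise, let $m$ be the least value of $O$ at a
  solution with $\|x\|_\infty\leq W^{n+1}$, and decide whether
  $K\cup\{O<m\}$ has a solution. If it has none, $\opt(K)=m$. If it has
  one, $O$ has no minimum on $K$ by Lemma~\ref{lem:small}. Since $O$ is
  integer-valued, $\opt(K)=-\infty$. \qed
\end{proof}

\begin{definition}[Stably-Infinite Theory]
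  $T$ is stably-infinite if each quantifier-free $\Sigma$-formula that
  is satisfiable in a model of $T$ is satisfiable in an infinite model
  of $T$.
\end{definition}

Of decidability, we use only that the $T$-satisfiability of a finite
set of $\Sigma$-literals can be tested.

\begin{theorem}[Completeness]
  \label{thm:complete}
  Let $T$ be decidable and stably-infinite. There is an algorithm that,
  given an instance, produces a finite sequence of \bct{} transitions
  from its starting state to a final state.
\end{theorem}
\begin{proof}
  Unless $C$ already contains an ordering, apply \tr{Branch} with the
  distinct sets among the $C\cup\sigma$, where $\sigma$ ranges over the
  orderings. There are at least two such sets, because a chain of $<$
  signs and a chain of $=$ signs share no constraint, and $C$ contains
  neither chain.

  Every subproblem now has the form \subp{K}{\emptyset}, where $K$
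  contains an ordering $\sigma$. We remove the subproblems one at a
  time. Let $A$ be the current incumbent, which is unmarked because the
  state is not final. Compute $\mu=\opt(K)$.

  If $\mu=+\infty$, apply \tr{Drop}. Otherwise test $L_\sigma$. If it
  is $T$-unsatisfiable, then by~(\ref{eq:order}) \tlearn{} can add
  $0<0$, and \tr{Drop} follows. If it is $T$-satisfiable, then by
  stable infiniteness and Lemma~\ref{lem:theory} the $T$-models of the
  subproblem are exactly the solutions of $K$. Three cases remain.
  \begin{itemize}
  \item If $\mu=-\infty$, apply \tr{Unbounded} with a solution $A'$
    such that $\obj(A')\leq\obj(A)$.
  \item If $-\infty<\mu<\obj(A)$, apply \tr{Retire} with a solution
    $A'$ of value $\mu$.
  \item If $\mu\geq\obj(A)$, then $A\neq\none$. Apply \tr{Prune} with
    the lower bound $\mu$.
  \end{itemize}
  In the first two cases $A'$ exists, so enumerating $\mathbb{Z}^n$
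  finds it. Each subproblem is removed in at most two transitions, and
  we reach a final state.

  We have taken $\lb(\subp{K}{D})=\opt(K\cup D)$. If another $\lb$ is
  prescribed, compute the same sequence. If it ends with \none{}, it
  contains no \tr{Prune} and remains valid. Otherwise, by
  Theorem~\ref{thm:sound}(a), a single \tr{Retire} or \tr{Unbounded}
  leads from the starting state to the same final state. \qed
\end{proof}

As in~\cite{imt}, this strategy keeps the two kinds of reasoning apart.
The solver for $T$ sees only $\Sigma$-literals, the arithmetic side
sees only linear constraints, and \tlearn{} serves only to report that
some $L_\sigma$ is $T$-unsatisfiable. Any exact ILP solver can stand in
for the search of Corollary~\ref{cor:opt}.

\section{Bounding $\Z\cup T$ Instances}
\label{sec:bounds}

To encode propositional structure by linear constraints, one needs
bounds on the variables that preserve the optimum. Theorem~4
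of~\cite{imt} obtains them from a further outside result on integer
programming. Our lemmas already supply such bounds for formulas whose
arithmetic and theory parts have been separated.

\begin{theorem}
  Let $F$ be a propositional combination of constraints, let $W\geq3$
  be an integer that exceeds their weights, and let $n$ be the number
  of variables in $F$, $I$ and $O$. If $O$ has a minimum over the
  $T$-models of $F\wedge I$, then it is attained at a $T$-model $x$
  with $\|x\|_\infty\leq W^{n+1}$.
\end{theorem}
\begin{proof}
  Let $A$ be an optimal $T$-model and $\sigma$ an ordering that it
  satisfies. Form $K$ by adding to $\sigma$, for each constraint
  $a\cdot x\bowtie b$ of $F$, whichever of $a\cdot x<b$, $a\cdot x=b$
  and $a\cdot x>b$ holds at $A$. Every solution of $K$ satisfies $F$,
  and is a $T$-model of $I$ by the two directions of
  Lemma~\ref{lem:theory}. So $A$ minimizes $O$ over the solutions of
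  $K$. The constraints of $\sigma$ have weight at most $2$, and
  Lemma~\ref{lem:small} applies. \qed
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{\bct{}:}
The closest work is~\cite{imt}. Besides the system and the theorem, we
take from it the case split on the order of the variables, the use of
$0<0$ to report a theory conflict, and the test for unboundedness in
Corollary~\ref{cor:opt}, which is suggested in a footnote to its
Theorem~4. Later papers apply and implement \bct{}~\cite{data,inez}. We
know of no other proof of the theorem.

\paragraph{Nelson--Oppen:}
The proof of Lemma~\ref{lem:theory} is the standard bijection argument
for the Nelson--Oppen method~\cite{no79,th96}, specialized to a fixed
integer assignment.

\paragraph{Small Solutions:}
Singly exponential bounds for integer programs are
classical~\cite{gs78,pap81}. Pottier~\cite{pottier} and Eisenbrand and
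Weismantel~\cite{ew} prove bounds by applying the pigeonhole principle
to a walk near a line segment. The pigeonhole step of
Lemma~\ref{lem:small} is Dirichlet's proof of simultaneous
approximation. Frank and Tardos~\cite{ft87} used such approximation to
shorten a vector while preserving the signs of linear forms with small
coefficients. Exhibiting a point as a midpoint is a standard device for
bounding vertices of integer hulls; see~\cite{aajo} for a recent use.

\paragraph{Optimization Modulo Theories:}
Sebastiani and Tomasi~\cite{st} optimize over rational arithmetic
combined with another theory, also by splitting on equalities and
strict inequalities between shared variables. Tsiskaridze, Barrett and
Tinelli~\cite{gomt} give a different calculus, for arbitrary theories
and partially ordered objectives.

\section{Conclusions and Future Work}
\label{sec:conclusions}

We proved \bct{} sound and complete using an invariant, a bijection and
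the pigeonhole principle. The proof covers infeasible, bounded and
unbounded instances, and uses stable infiniteness at a single point.
The strategy it describes is not meant to be efficient. Since the
argument needs no theory of polyhedra, it may be a convenient starting
point for a machine-checked account of \bct{}.

\begin{thebibliography}{99}

\bibitem{aajo}
I.~Aliev, G.~Averkov, W.~Jones, and T.~Oertel.
\newblock Optimal Proximity Bound and Product Function Estimates in
  Integer Linear Programming.
\newblock arXiv:2606.13579, 2026.

\bibitem{bgh87}
R.~H. Byrd, A.~J. Goldman, and M.~Heller.
\newblock Recognizing Unbounded Integer Programs.
\newblock {\em Operations Research}, 35(1):140--142, 1987.

\bibitem{ew}
F.~Eisenbrand and R.~Weismantel.
\newblock Proximity Results and Faster Algorithms for Integer
  Programming Using the Steinitz Lemma.
\newblock In {\em SODA}, 2018. arXiv:1707.00481.

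\bibitem{ft87}
A.~Frank and \'E.~Tardos.
\newblock An Application of Simultaneous Diophantine Approximation in
  Combinatorial Optimization.
\newblock {\em Combinatorica}, 7:49--65, 1987.

\bibitem{gs78}
J.~von~zur Gathen and M.~Sieveking.
\newblock A Bound on Solutions of Linear Integer Equalities and
  Inequalities.
\newblock {\em Proceedings of the AMS}, 72:155--158, 1978.

\bibitem{inez}
P.~Manolios, J.~Pais, and V.~Papavasileiou.
\newblock The Inez Mathematical Programming Modulo Theories Framework.
\newblock In {\em CAV}, 2015.

\bibitem{imt}
P.~Manolios and V.~Papavasileiou.
\newblock ILP Modulo Theories.
\newblock In {\em CAV}, 2013. arXiv:1210.3761.

\bibitem{data}
P.~Manolios, V.~Papavasileiou, and M.~Riedewald.
\newblock ILP Modulo Data.
\newblock In {\em FMCAD}, 2014. arXiv:1404.5665.

\bibitem{no79}
G.~Nelson and D.~C. Oppen.
\newblock Simplification by Cooperating Decision Procedures.
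\newblock {\em TOPLAS}, 1:245--257, 1979.

\bibitem{pap81}
C.~H. Papadimitriou.
\newblock On the Complexity of Integer Programming.
\newblock {\em JACM}, 28(4):765--768, 1981.

\bibitem{pottier}
L.~Pottier.
\newblock Minimal Solutions of Linear Diophantine Systems: Bounds and
  Algorithms.
\newblock In {\em RTA}, 1991.

\bibitem{st}
R.~Sebastiani and S.~Tomasi.
\newblock Optimization Modulo Theories with Linear Rational Costs.
\newblock {\em ACM TOCL}, 16(2), 2015. arXiv:1410.6039.

\bibitem{th96}
C.~Tinelli and M.~Harandi.
\newblock A New Correctness Proof of the Nelson--Oppen Combination
  Procedure.
\newblock In {\em FroCoS}, 1996.

\bibitem{gomt}
N.~Tsiskaridze, C.~Barrett, and C.~Tinelli.
\newblock Generalized Optimization Modulo Theories.
\newblock In {\em IJCAR}, 2024. arXiv:2404.16122.

\end{thebibliography}

\end{document}
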